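# Backward stable Kaczmarz methods up to numerical singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński, Epperly, Needell and Xue proved that randomized Kaczmarz (RK) and accelerated randomized Kaczmarz (ARK), combined with iterative refinement, are forward stable when $\kappa^2u\ll1$. Here $\kappa$ is the condition number and $u$ is the unit roundoff. We give implementations of both methods that are *backward* stable under the weaker hypothesis $\kappa u\ll1$. They use one working precision, $O(n)$ extra storage, and the same order of work as before. We also prove that unmodified ARK is forward stable when $\kappa^{3/2}u\ll1$. Finally, we show that in round-to-nearest arithmetic plain RK can stall at error $\Omega(\kappa^2u)$, and that refinement can need $\Omega(\kappa^2u)$ rounds.

## 1. Introduction

Let $A\in\mathbb R^{n\times n}$ be invertible with rows $a_i^T$, and let $b\ne0$. Put
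$$x_*=A^{-1}b,\qquad X=\|x_*\|,\qquad \kappa=\|A\|_F\|A^{-1}\|\ge\sqrt n,$$
$$\operatorname{err}(x)=\frac{\|x-x_*\|}{X},\qquad \operatorname{res}(x)=\frac{\|b-Ax\|}{\|A\|_FX}.$$
Then $\operatorname{err}(x)\le\kappa\operatorname{res}(x)$. Moreover, if $\operatorname{err}(x)\le1/2$, then
$$(A+\Delta)x=b,\qquad \Delta=\frac{(b-Ax)x^T}{\|x\|^2},\qquad \|\Delta\|_F\le2\operatorname{res}(x)\|A\|_F.\tag{1}$$

Following [1], a randomized solver is *forward stable* if $\mathbb E\operatorname{err}\le\operatorname{poly}(n)\,\kappa u$. We call it *backward stable* if it has the stronger property $\mathbb E\operatorname{res}\le\operatorname{poly}(n)\,u$. The notation $a\ll1$ means $a\le1/\operatorname{poly}(n)$ for a sufficiently large polynomial.

**RK** [2] samples row $i$ with probability $\|a_i\|^2/\|A\|_F^2$ and sets
$$x\leftarrow x+\frac{b_i-a_i^Tx}{a_i^Ta_i}\,a_i .$$
A *round of refinement* computes $r=b-Ax$, runs a solver on $Ay=r$ starting from zero, and sets $x\leftarrow x+y$.

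**ARK** [1, 3] has parameters $\lambda\ge0$ and $\mu,\nu>0$. Put
$$f_i=\|a_i\|^2+\lambda,\quad F=\sum_if_i,\quad \theta=\sqrt{\mu/\nu},\quad \alpha=\frac\theta{1+\theta},\quad \gamma=\frac1{\sqrt{\mu\nu}}.$$
Starting from $y=v=0$, it samples row $i$ with probability $f_i/F$ and computes
$$x=\alpha v+(1-\alpha)y,\quad w=\frac{a_i^Tx-b_i}{f_i}a_i,\quad y^+=x-w,\quad v^+=(1-\theta)v+\theta x-\gamma w.\tag{2}$$
The parameters in [1] are $\mu=\sigma_{\min}(A)^2/F$ and $\nu=F/\min_if_i$. Either $\lambda=\|A\|_F^2/n$, or $\lambda=0$ and the squared row norms agree within a factor of 4.

### 1.1 Previous results

To my knowledge, the best floating-point guarantees for these methods are those of Dereziński, Epperly, Needell and Xue [1]. The table compares them with ours. All RK-type methods listed take $O(\kappa^2\log(1/u))$ row steps, and all accelerated ones take $O(\sqrt n\,\kappa\log(1/u))$.

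| Method | Hypothesis | Guarantee | Reference |
|---|---|---|---|
| RK | $\kappa^2u\ll1$ | error $\operatorname{poly}(n)\kappa^2u$ | [1, Thm 1.1] |
| RK with refinement | $\kappa^2u\ll1$ | forward stable | [1, Thm 1.2] |
| ARK | $\kappa^2u\ll1$ | error $\operatorname{poly}(n)\kappa^2u$ | [1, Thm 4.2] |
| ARK with refinement | $\kappa^2u\ll1$ | forward stable | [1, Thm 4.3] |
| Algorithm A (RK) | $\kappa u\ll1$ | **backward stable** | Theorem 1 |
| Algorithm B (accelerated) | $\kappa u\ll1$ | **backward stable** | Theorem 2 |
| ARK, unmodified | $\kappa^{3/2}u\ll1$ | **forward stable** | Theorem 3 |

The power of $\kappa$ in the hypothesis $\kappa u\ll1$ is the natural limit. When $\kappa u\ge1$, a relative perturbation of size $u$ can make $A$ singular.

### 1.2 New results

For a random scalar or vector $Z$, write $[\![Z]\!]=(\mathbb E\|Z\|^2)^{1/2}$. The letter $C$ denotes absolute constants that may change from line to line. The absolute constant $c_0>0$ is chosen sufficiently small in terms of them.

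Let $\operatorname{Add}(x,e,w)$ be Kahan's compensated addition [4]. It returns the pair $(x',e')$ given by
$$g=\operatorname{fl}(e+w),\qquad x'=\operatorname{fl}(x+g),\qquad e'=\operatorname{fl}\bigl(g-\operatorname{fl}(x'-x)\bigr).$$

> **Algorithm A.** Start with $x=e=0$. At each step sample $i$ as in RK and compute
> $$w=\frac{b_i-a_i^Tx}{a_i^Ta_i}\,a_i,\qquad (x,e)\leftarrow\operatorname{Add}(x,e,w).$$

This algorithm needs no tuning parameters and no refinement.

**Theorem 1.** Suppose $n\kappa u\le c_0$, and let $x_k$ be the computed iterates of Algorithm A. Put $L=\min\{n,1+\ln\kappa\}$.

(a) For all $k$, $[\![\operatorname{err}(x_k)]\!]\le \exp(-k/(4\kappa^2))+Cn\kappa u$.

(b) For all $k\ge C\kappa^2\log(1/u)$, $[\![\operatorname{res}(x_k)]\!]\le Cn^{3/2}Lu$.

(c) If $T\ge C\kappa^2\log(1/u)$ and $K$ is uniform on $\{T,\dots,2T-1\}$, then $[\![\operatorname{res}(x_K)]\!]\le Cnu$.

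For the accelerated method, take
$$\lambda=\frac{\|A\|_F^2}n,\quad \mu=\frac1{2\kappa^2},\quad \nu=4n,\quad \theta=\frac1{\sqrt{8n}\,\kappa},\quad \beta=\frac{1-\theta}{1+\theta},\quad h=\frac{1/\nu-\theta}{1+\theta},\tag{3}$$
and $T=n\lceil4096/(n\theta)\rceil$.

> **Algorithm B.** Starting from $x=0$, perform $\lceil\log_2(1/u)\rceil$ rounds of refinement with the following solver $\operatorname{Inner}(r)$.
>
> 1. Set $z=z'=e=m=0$. Draw $K$ uniformly from $\{0,\dots,T-1\}$.
> 2. Perform $K$ steps. In each, sample $i$ with probability $f_i/F$ and compute, in order,
> $$w=\frac{a_i^Te-r_i}{f_i}a_i,\qquad m\leftarrow\beta m-hw,\qquad e\leftarrow e+(m-w).$$
> After every $n$th step, *flush*: set $r\leftarrow r-Ae$, then $(z,z')\leftarrow\operatorname{Add}(z,z',e)$, then $e\leftarrow0$. The momentum $m$ is kept.
> 3. Return $z+e$.

**Theorem 2.** If $n^{5/2}\kappa u\le c_0$, the output $x$ of Algorithm B satisfies
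$$[\![\operatorname{res}(x)]\!]\le Cnu,\qquad [\![\operatorname{err}(x)]\!]\le Cn\kappa u.$$
The algorithm takes $O(\sqrt n\,\kappa\log(1/u))$ row steps, each of amortized cost $O(n)$. Throughout the algorithm and this statement, $\kappa$ may be replaced by any upper bound for it.

The next theorem improves [1, Thm 4.2] without changing the algorithm.

**Theorem 3.** If $(n\kappa)^{3/2}u\le c_0$, the computed iterates of ARK with the parameters of [1] satisfy
$$[\![\operatorname{err}(x_k)]\!]\le C\exp\Bigl(-\frac k{11\sqrt n\,\kappa}\Bigr)+Cn^{3/2}\kappa u .$$

In [1], ARK is described as not forward stable, on the basis of an upper bound and experiments. Theorem 3 shows that, under the definition used there, ARK is forward stable throughout the range $\kappa^2u\ll1$ analyzed there. The experiments in [1] lie outside the hypothesis of Theorem 3, and I do not settle the behavior of unmodified ARK beyond that hypothesis.

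For plain RK, the instability observed in [1] can be proved.

**Theorem 4.** Use binary round-to-nearest arithmetic with $u\le2^{-10}$. Let $\varepsilon\le2^{-5}$ be a power of two, and let
$$A=\begin{pmatrix}1&0\\1&\varepsilon\end{pmatrix},\qquad b=\begin{pmatrix}0\\\varepsilon\end{pmatrix},\qquad\text{so that } x_*=\begin{pmatrix}0\\1\end{pmatrix},\quad \frac2\varepsilon\le\kappa\le\frac3\varepsilon .$$
Starting from zero, the following hold for every sequence of rows.

(a) Every iterate of plain RK has $\operatorname{err}\ge\min\{1/4,\ \kappa^2u/360\}$.

(b) After $N\le\kappa^2u/360$ rounds of refinement with plain RK, $\operatorname{err}\ge1/2$, however many steps each round takes.

The scheme of [1, Thm 1.2] uses $O(\log(1/u))$ rounds, so it can fail once $\kappa^2u\ge C\log(1/u)$. Some change to that scheme is therefore necessary to reach the range of Theorem 1.

We prove two further results along the way. Within its own range, RK with refinement is backward stable (Proposition 7). A random perturbation removes every assumption on $\kappa$ from Algorithm B (Corollary 11).

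### 1.3 Ideas taken from earlier work

- Compensated updates have been used in low-precision SGD. Zamirai et al. [5] identify rounding of the update as the cause of stagnation and test compensation experimentally. Their convergence bound assumes exact updates and exact inner products.
- Needell [6] used the fact that noise along the sampled row adds in squares.
- The operator $Y\mapsto\mathbb E[QYQ]$ of Section 3 appears in exact-arithmetic analyses of the last iterate [7, 8]. Random stopping is also standard; see [8].
- The case $G=I$ of Lemma 8 is essentially the potential argument of [3].
- Recursively updated residuals with grouped updates come from Krylov methods [9, 10]. Fixed-precision refinement of a general solver goes back to [11].

## 2. Arithmetic model

We use the standard model, as in [1]. The data are floating-point numbers, each operation has relative error at most $u$, and there is no overflow or underflow. Rows are sampled independently with the stated probabilities.

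Rounding errors need not be random or unbiased. They may depend arbitrarily on the computation so far, including the current row, but not on future rows or on the stopping index $K$. We never assume that a rounding error can be recovered exactly.

The stored $f_i$ may have relative error $O(nu)$, and $\gamma$ may have relative error $O(u)$. The other coefficients, all at most 1 in modulus, may have absolute error $O(u)$.

For the sampled row put $q=a_i/\sqrt{f_i}$, with $\lambda=0$ in the case of RK. Write $\|d\|_B^2=d^TBd$ and $M=\mathbb E\,qq^T=A^TA/F$. Then
$$\|q\|\le1,\qquad M\preceq I,\qquad \mathbb E(q^Td)^2=\|d\|_M^2=\frac{\|Ad\|^2}F,\qquad q^TM^{-1}q=\frac F{f_i}.$$

The usual inner-product bound [12, Ch. 3] gives two estimates. The computed value $\hat t$ of $t=\pm(a_i^Tx-r_i)/f_i$ satisfies
$$\sqrt{f_i}\,|\hat t-t|\le Cnu\bigl(\sqrt{f_i}\,|t|+\|x\|\bigr).\tag{4}$$
Computed residuals satisfy
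$$\|\operatorname{fl}(r-Ax)-(r-Ax)\|\le Cnu\bigl(\|r\|+\|A\|_F\|x\|\bigr).\tag{5}$$

We also need the following form of the classical bound for compensated summation.

**Lemma 5.** If $(x',e')=\operatorname{Add}(x,e,w)$, then
$$\|x'+e'-(x+e+w)\|\le Cu(\|e\|+\|w\|+u\|x\|),\qquad \|e'\|\le Cu(\|x\|+\|e\|+\|w\|).$$
If $w_1,\dots,w_J$ are added in turn to $(0,0)$ and $J\le1/u$, the final $x$ satisfies $\|x-\sum w_j\|\le Cu\sum\|w_j\|$.

*Proof.* Write
$$x'=x+g+\delta_1,\qquad \operatorname{fl}(x'-x)=g+\delta_1+\delta_2,\qquad e'=-\delta_1-\delta_2+\delta_3,$$
where $\|\delta_1\|\le u\|x+g\|$, $\|\delta_2\|\le u\|g+\delta_1\|$ and $\|\delta_3\|\le u\|\delta_1+\delta_2\|$. Then $x'+e'=x+g-\delta_2+\delta_3$. Since $\|g-e-w\|\le u\|e+w\|$, both one-step bounds follow.

Let $W=\sum\|w_j\|$. As long as $\|x\|\le2W$ and $\|e\|\le W$, each new $e$ has norm at most $CuW$. The total error in $x+e$ is then at most $CuW+CJu^2W\le CuW$. So the two conditions persist by induction, and the last claim follows. ∎

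## 3. Compensated Kaczmarz

In this section $\lambda=0$. Thus $M\succeq\kappa^{-2}I$, and $Q_k=I-q_kq_k^T$ is an orthogonal projector. We study the recursion
$$d_{k+1}=Q_kd_k+\eta_kq_k+\xi_k,\qquad |\eta_k|\le\bar\eta_k.\tag{6}$$
Here $d_k$ and $\bar\eta_k$ are determined before $q_k$ is drawn, while $\eta_k$ and $\xi_k$ are determined before $q_{k+1}$ is drawn. Put $\rho_k=[\![M^{1/2}d_k]\!]$.

The next lemma shows that errors along the sampled row are amplified in the residual by at most a polynomial in $n$. Other errors cost a factor of $\kappa$.

**Lemma 6.** For $J\ge1$,
$$\rho_J\le\sqrt{n/J}\,[\![d_0]\!]+C\sqrt n\,L\max_{k<J}[\![\bar\eta_k]\!]+2\sqrt n\,\kappa\max_{k<J}[\![\xi_k]\!].$$

*Proof.* On symmetric matrices with the Frobenius inner product, the operator $\mathcal T(Y)=\mathbb E[QYQ]$ is self-adjoint. Its eigenvalues $t_l$ lie in $[0,1-\kappa^{-2}]$, because
$$\langle Y,\mathcal TY\rangle=\mathbb E\|QYQ\|_F^2\le\mathbb E\|QY\|_F^2=\operatorname{tr}\bigl(Y(I-M)Y\bigr).$$
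Let $\omega_l$ be the squared coefficients of $I$ in an orthonormal eigenbasis. There are at most $n^2$ of them, and $\sum\omega_l=n$. Since $M=I-\mathcal T(I)$,
$$\phi_j^2:=\operatorname{tr}\mathcal T^j(M)=\sum_l\omega_lt_l^j(1-t_l),\qquad \psi_j^2:=\langle M,\mathcal T^j(M)\rangle=\sum_l\omega_lt_l^j(1-t_l)^2 .$$

Let $\Pi$ be a product of $j$ independent copies of $Q$, independent of a random vector $z$. The matrix $\mathcal T^j(M)$ is positive semidefinite, so
$$\mathbb E\|\Pi z\|_M^2=\mathbb E\,z^T\mathcal T^j(M)z\le\phi_j^2[\![z]\!]^2 .$$
For $z=\eta_kq_k$, the middle expression is at most $\mathbb E[\bar\eta_k^2\,q_k^T\mathcal T^j(M)q_k]=\psi_j^2[\![\bar\eta_k]\!]^2$. Unrolling (6) and applying Minkowski's inequality gives
$$\rho_J\le\phi_J[\![d_0]\!]+\sum_{k<J}\bigl(\psi_{J-1-k}[\![\bar\eta_k]\!]+\phi_{J-1-k}[\![\xi_k]\!]\bigr).$$

It remains to bound the coefficients. The inequality $t^a(1-t)\le1/(a+1)$ on $[0,1]$ gives $\phi_J^2\le n/J$ and $\psi_j\le2\sqrt n/(j+2)$.

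Put $p=1-\kappa^{-2}/2$. Since $\psi_{j+1}\le p\psi_j$, the terms $\psi_j$ with $j\ge\kappa^2$ sum to at most $4\sqrt n$. Hence $\sum_j\psi_j\le C\sqrt n(1+\ln\kappa)$. We also have
$$\sum_j\psi_j\le\sum_l\sqrt{\omega_l}\,\frac{1-t_l}{1-\sqrt{t_l}}\le2n^{3/2}.$$
Together these give $\sum_j\psi_j\le C\sqrt nL$.

Finally, $p-t_l\ge(1-t_l)/2$, so Cauchy–Schwarz gives
$$\Bigl(\sum_j\phi_j\Bigr)^2\le\sum_jp^j\sum_jp^{-j}\phi_j^2=2\kappa^2\sum_l\omega_l\frac{p(1-t_l)}{p-t_l}\le4n\kappa^2.\qquad∎$$

### Proof of Theorem 1

Put $d_k=x_k+e_k-x_*$, $s_k=q_k^Td_k$ and $D_k=[\![d_k]\!]$. Then $[\![s_k]\!]=\rho_k\le D_k\le\kappa\rho_k$.

**One step.** We have $q_k^T(x_*-x_k)=-s_k+q_k^Te_k$. By (4), the computed multiplier $\hat t$ therefore satisfies
$$\hat ta_i=(-s_k+\eta_k)q_k,\qquad |\eta_k|\le\bar\eta_k:=\|e_k\|+Cnu(\|x_k\|+X).$$
Rounding the product $\hat ta_i$ adds an error of norm at most $u(|s_k|+\bar\eta_k)$. By Lemma 5, recursion (6) holds with
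$$\|\xi_k\|\le Cu(|s_k|+\bar\eta_k),\qquad \|e_{k+1}\|\le Cu(\|x_k\|+|s_k|+\bar\eta_k).\tag{7}$$

**Part (a).** We show by induction that $D_j\le2X$ and $[\![e_j]\!]\le X$ for all $j$. This holds for $j=0$. Assume it for $j\le k$. Then $[\![x_j]\!]\le4X$ for $j\le k$, and (7) gives $[\![e_j]\!]\le CuX$ for $j\le k+1$. Hence, for an absolute constant $C_1\ge1$,
$$[\![\bar\eta_j]\!]\le H:=C_1nuX\qquad(j\le k).$$

Since $Q_jd_j\perp q_j$,
$$\|d_{j+1}\|^2\le\|d_j\|^2-s_j^2+2\|d_j\|\|\xi_j\|+2\eta_j^2+2\|\xi_j\|^2 .$$
Take expectations. The cross term is at most $2\kappa\rho_j[\![\xi_j]\!]\le\rho_j^2/4+4\kappa^2[\![\xi_j]\!]^2$. By (7) and $\kappa u\le c_0$, we have $6\kappa^2[\![\xi_j]\!]^2\le(\rho_j^2+H^2)/4$. Therefore
$$D_{j+1}^2\le D_j^2-\tfrac12\rho_j^2+3H^2.\tag{8}$$
Using $\rho_j\ge D_j/\kappa$, we obtain
$$D_{k+1}^2\le\Bigl(1-\frac1{2\kappa^2}\Bigr)^{k+1}X^2+6\kappa^2H^2\le4X^2 .$$
This closes the induction. Since $[\![e_k]\!]\le CuX$, it also proves (a).

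**Part (c).** For $k\ge k_0:=\lceil4\kappa^2\ln(1/u)\rceil$, the last display gives $D_k\le3\kappa H$. For $T\ge k_0$, summing (8) gives
$$\frac1T\sum_{k=T}^{2T-1}\rho_k^2\le6H^2+\frac{18\kappa^2H^2}T\le24H^2 .$$
Now use $[\![\operatorname{res}(x_k)]\!]\le\rho_k/X+Cu$.

**Part (b).** Let $J=\lceil\kappa^2\rceil$ and $S_l=\sup\{\rho_k:k\ge k_0+lJ\}$, so that $S_0\le3\kappa H$. Apply Lemma 6 to the $J$ steps preceding any $k\ge k_0+(l+1)J$. With (7), this gives
$$S_{l+1}\le3\sqrt nH+C\sqrt nLH+C\sqrt n\,\kappa u(S_l+H)\le\tfrac12S_l+C\sqrt nLH .$$
For $l=\lceil\log_2\kappa\rceil$ we get $S_l\le C\sqrt nLH$. Since $\kappa\le1/u$, we have $k_0+lJ\le C\kappa^2\log(1/u)$, and (b) follows. ∎

The same proof applies to consistent overdetermined systems of full column rank, with no dependence on the number of rows.

Lemma 6 also strengthens the conclusion of [1, Thm 1.2] for the scheme studied there.

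**Proposition 7.** Suppose $n\kappa^2u\le c_0$. Let $x^+$ be obtained from a floating-point vector $x$ by one round of refinement with $J\ge\kappa^2$ steps of plain RK. Then
$$[\![\operatorname{res}(x^+)]\!]\le C\sqrt n\,\bigl(\operatorname{err}(x)/\kappa+nu\bigr).$$
In particular, one extra round makes the forward stable scheme of [1, Thm 1.2] backward stable.

*Proof.* Let $\hat r=\operatorname{fl}(b-Ax)$ and $Y=\|A^{-1}\hat r\|$. By (5), $Y\le2\|x-x_*\|+Cn\kappa uX$.

By (4), the errors $d_k$ of the inner iterates obey (6) with $\bar\eta_k=0$ and $\|\xi_k\|\le Cnu(Y+\|d_k\|)$. Since $[\![d_{k+1}]\!]\le(1-\kappa^{-2}/2)[\![d_k]\!]+[\![\xi_k]\!]$, induction gives $[\![d_k]\!]\le2Y$. Lemma 6 then yields
$$\rho_J\le\sqrt nY/\kappa+Cn^{3/2}\kappa uY\le2\sqrt nY/\kappa .$$
Including the rounding errors in $\hat r$ and in the final addition,
$$X[\![\operatorname{res}(x^+)]\!]\le\rho_J+Cnu(X+\|x-x_*\|+Y).$$
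The claim follows because $nu\le1/\kappa$. ∎

## 4. A weighted potential for ARK

Arithmetic in this section is exact. We translate so that the solution is zero, which gives $w=qq^Tx$ in (2). Assume $M\succeq\mu I$, and $q^TM^{-1}q\le\nu_0\le\nu$ for every row. Then $\mu\le1$ and $\nu\ge n$, so $\theta\le1$. Define the momentum
$$m=x-y=\alpha(v-y)=\theta(v-x).$$
For a symmetric matrix $G$ that commutes with $M$ and satisfies $0\prec G\preceq I$, put
$$\Phi_G=\|y\|_G^2+\mu\|v\|_{GM^{-1}}^2 .$$
Let $\Phi_G^+$ be its value after one step.

**Lemma 8.** We have
$$\mathbb E\,\Phi_G^+\le(1-\theta)\bigl(\Phi_G-\|m\|_G^2\bigr)-2\|x\|_{GM}^2+(1+\nu_0/\nu)\|x\|_M^2 .$$

*Proof.* We have $\mathbb Ew=Mx$, $\mathbb E\|w\|_G^2\le\|x\|_M^2$ and $\mathbb E\|w\|_{GM^{-1}}^2\le\nu_0\|x\|_M^2$. Put $\bar v=(1-\theta)v+\theta x$. Since $\mu\gamma=\theta$ and $\mu\gamma^2=1/\nu$,
$$\mathbb E\|y^+\|_G^2\le\|x\|_G^2-2\|x\|_{GM}^2+\|x\|_M^2,$$
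$$\mu\,\mathbb E\|v^+\|_{GM^{-1}}^2\le\mu\|\bar v\|_{GM^{-1}}^2-2\theta\,\bar v^TGx+(\nu_0/\nu)\|x\|_M^2 .$$
By convexity and $\mu M^{-1}\preceq I$,
$$\mu\|\bar v\|_{GM^{-1}}^2\le(1-\theta)\mu\|v\|_{GM^{-1}}^2+\theta\|x\|_G^2 .$$
Since $\theta\bar v=\theta x+(1-\theta)m$ and $y=x-m$,
$$2\theta\,\bar v^TGx=2\theta\|x\|_G^2+(1-\theta)\bigl(\|x\|_G^2+\|m\|_G^2-\|y\|_G^2\bigr).$$
On combining these four relations, the terms in $\|x\|_G^2$ cancel. ∎

In the coordinates $(x,m)$ we have $y=x-m$ and $v=x+m/\theta$. Substituting in $m^+=\alpha(v^+-y^+)$ turns (2) into
$$m^+=\beta m-hw,\qquad x^+=x+m^+-w,\tag{9}$$
with $\beta$ and $h$ as in (3). This is the step used in Algorithm B.

The choice $G=I$ measures forward error. The following choice gives a potential controlled by the residual and the momentum.

**Lemma 9.** Use the parameters (3). Let $\tau=\theta/16$, $G=M(M+\tau I)^{-1}$ and $\Phi(x,m)=\Phi_G$. Then
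$$\mathbb E\,\Phi(x^+,m^+)\le(1-\theta/2)\Phi(x,m)-\tfrac12\bigl(\|x\|_M^2+\|m\|^2\bigr),\tag{10}$$
$$\Phi(x,m)\le\frac{64}\theta\bigl(\|x\|_M^2+\nu\|m\|^2\bigr).\tag{11}$$

*Proof.* Here $F=2\|A\|_F^2$, so $M\succeq\mu I$ and we may take $\nu_0=2n=\nu/2$. Since $GM=M-\tau G$, Lemma 8 gives
$$\mathbb E\,\Phi^+\le(1-\theta)(\Phi-\|m\|_G^2)-\tfrac12\|x\|_M^2+2\tau\|x\|_G^2 .$$
Use $\|x\|_G^2\le2\Phi+2\|m\|_G^2$ and $\theta\le8^{-1/2}$ to get
$$\mathbb E\,\Phi^+\le(1-\tfrac34\theta)\Phi-\tfrac12\|m\|_G^2-\tfrac12\|x\|_M^2 .$$
From $m=\alpha(v-y)$ we have $\|m\|_{GM^{-1}}^2\le2\theta^2\Phi/\mu\le2\Phi$. Since $I=G+\tau GM^{-1}$, it follows that $\|m\|_G^2\ge\|m\|^2-\theta\Phi/8$. This proves (10).

For (11), use $G\preceq M/\tau$, $G\preceq I$ and $GM^{-1}\preceq I/\tau$:
$$\|x-m\|_G^2\le\frac2\tau\|x\|_M^2+2\|m\|^2,\qquad \mu\|x+m/\theta\|_{GM^{-1}}^2\le\frac2\tau\bigl(\|x\|_M^2+\nu\|m\|^2\bigr).$$
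Adding these bounds gives (11). ∎

We will twice use the elementary inequality
$$(s+t)^2\le\frac{s^2}{1-\theta/2}+\frac{2t^2}\theta.\tag{12}$$

## 5. Backward stability with acceleration

**Lemma 10.** If $n^{5/2}\kappa u\le c_0$, then every floating-point vector $r$ satisfies
$$[\![\,r-A\operatorname{Inner}(r)\,]\!]\le\|r\|/3 .$$

*Proof.* Imagine running all $T$ steps. The index $K$ is independent of this trajectory. Sweep $j$ consists of the steps $jn\le k<(j+1)n$.

Let $r^{(j)}$ be the stored right-hand side during sweep $j$, and let $e^{(j)}$ be the vector flushed at its end. Let $e_k,m_k$ be the stored vectors before step $k$. For $k$ in sweep $j$ define
$$d_k=e_k-A^{-1}r^{(j)},\qquad s_k=q_k^Td_k,\qquad \ell_k=|s_k|+\|m_k\| .$$
Also put $R=\|r\|/\sqrt F=\|d_0\|_M$ and
$$\Lambda_j=\|d_{jn}\|_M+\sum_{k\in\text{sweep }j}\ell_k,\qquad S=\sum_{k<T}\mathbb E\bigl(\|d_k\|_M^2+\|m_k\|^2\bigr).$$
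The sum $S$ is finite, since there are finitely many steps and all relative errors are bounded. Each $\Lambda_j$ is a sum of $2n+1$ terms, and $\mathbb Es_k^2=\mathbb E\|d_k\|_M^2$. By Cauchy–Schwarz,
$$\sum_j\mathbb E\Lambda_j^2\le6nS.\tag{13}$$

**Step 1: local errors.** By (4), the computed $w$ differs from $s_kq_k$ by at most $Cnu(|s_k|+\|e_k\|)$. Since $\kappa\ge\sqrt n$, we have $\theta\le1/n$ and $|h|\le1/n$. Hence the error $\pi_k$ in the new $m$ satisfies
$$\|\pi_k\|\le Cu(\ell_k+\|e_k\|).$$
The error in the new $e$, before any flush, is at most $Cnu(\ell_k+\|e_k\|)$.

The exact increment of $e$ has norm at most $2\ell_k$. So the new $e$ has norm at most $(1+Cnu)\|e_k\|+3\ell_k$. Each sweep starts from $e=0$, and $n^2u\le c_0$. Therefore every value of $e$ in sweep $j$, including $e^{(j)}$, has norm at most $4\Lambda_j$.

We have $\|r^{(j)}\|=\sqrt F\|d_{jn}\|_M$. By (5), the flush produces
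$$r^{(j+1)}=r^{(j)}-Ae^{(j)}+\zeta_j,\qquad \|\zeta_j\|\le Cnu\sqrt F\Lambda_j.\tag{14}$$
Thus it changes $d$ only by $-A^{-1}\zeta_j$, whose $M$-norm is $\|\zeta_j\|/\sqrt F$. No factor of $\kappa$ appears in this norm.

Consequently $(d_{k+1},m_{k+1})$ is the exact step (9) applied to $(d_k,m_k)$, plus a perturbation $(\xi_k,\pi_k)$ with
$$\|\xi_k\|_M^2+\nu\|\pi_k\|^2\le Cn^2u^2\Lambda_j^2\qquad(k\text{ in sweep }j).$$

**Step 2: absorbing the errors.** Write $\Phi_k=\Phi(d_k,m_k)$. The function $\Phi^{1/2}$ is a norm, so (10)–(12) give
$$\mathbb E\Phi_{k+1}\le\mathbb E\Phi_k-\tfrac12\mathbb E\bigl(\|d_k\|_M^2+\|m_k\|^2\bigr)+\frac{Cn^2u^2}{\theta^2}\mathbb E\Lambda_j^2 .$$
Sum over $k<T$, noting that each $j$ occurs $n$ times. By (11) and (13),
$$\frac S2\le\frac{64R^2}\theta+\frac{Cn^4u^2}{\theta^2}S .$$
Since $n^2u/\theta=\sqrt8\,n^{5/2}\kappa u$, the last term is at most $S/4$. Hence $S\le256R^2/\theta$. As $4096\le\theta T\le4097$, we conclude that
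$$\mathbb E\|d_K\|_M^2\le\frac ST\le\frac{R^2}{16},\qquad \Bigl[\!\!\Bigl[\sum_j\Lambda_j\Bigr]\!\!\Bigr]\le\sqrt{\frac Tn\cdot6nS}\le\frac{CR}\theta.\tag{15}$$

**Step 3: the true residual.** Let $j=\lfloor K/n\rfloor$ and $y=\sum_{l<j}e^{(l)}+e_K$. There are at most $T/n\le C\kappa\le1/u$ flushes. By Lemma 5, the returned vector differs from $y$ by at most $Cu\sum_l\Lambda_l$.

By (14), $r-Ay=-Ad_K-\sum_{l<j}\zeta_l$. Therefore
$$\frac{\|r-A\operatorname{Inner}(r)\|}{\sqrt F}\le\|d_K\|_M+Cnu\sum_l\Lambda_l .$$
By (15), the root mean square of the right side is at most $(1/4+Cnu/\theta)R\le R/3$. ∎

### Proof of Theorem 2

Put $Y=\|A\|_FX$. Every vector $x$ satisfies $\|A\|_F\|x\|\le Y+\kappa\|b-Ax\|$. Let $x_t$ be the outer iterates and let $\varrho_t=[\![b-Ax_t]\!]$.

By (5), the error in the computed residual has root mean square at most $Cnu(Y+\kappa\varrho_t)$. Apply Lemma 10 conditionally on the past. The correction $y$ then satisfies
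$$[\![b-A(x_t+y)]\!]\le\tfrac13\varrho_t+Cnu(Y+\kappa\varrho_t).$$
Rounding $x_t+y$ changes the residual by at most $u(Y+\kappa\|b-A(x_t+y)\|)$. Hence
$$\varrho_{t+1}\le\tfrac12\varrho_t+CnuY .$$
Since $\varrho_0\le Y$, we have $\varrho_t\le CnuY$ after $\lceil\log_2(1/u)\rceil$ rounds. The forward bound follows from $\operatorname{err}\le\kappa\operatorname{res}$.

Each round takes fewer than $T=O(\sqrt n\,\kappa)$ steps. A step costs $O(n)$, and a flush costs $O(n^2)$ once every $n$ steps. The proof used $\kappa$ only as an upper bound for $\|A\|_F\|A^{-1}\|$. ∎

A standard device from smoothed analysis now removes the assumption on $\kappa$. Let $Z$ be an $n\times n$ matrix of independent standard Gaussians. Sankar, Spielman and Teng [13, Thm 3.3] proved that, for every square $A$ and all $\sigma,t>0$,
$$\Pr\bigl(\|(A+\sigma Z)^{-1}\|\ge t\bigr)\le2.35\sqrt n/(t\sigma).$$

**Corollary 11.** Let $A\ne0$ be any square matrix, possibly singular. Let $\tilde A$ be the entrywise rounding of $A+\sigma Z$, where $\sigma=C_2n^3u\|A\|_F$ and $C_2$ is a sufficiently large absolute constant. Assume $n^4u$ is below a sufficiently small absolute constant.

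Run Algorithm B on $\tilde Ax=b$ with the bound $\bar\kappa=c_0/(n^{5/2}u)$ in place of $\kappa$. With probability at least $0.9$, the output solves $(A+\Delta)x=b$ exactly for some $\Delta$ with $\|\Delta\|_F=O(n^4u)\|A\|_F$.

*Proof.* With probability at least $0.96$, both $\|Z\|_F\le10n$ and $\sigma_{\min}(A+\sigma Z)\ge\sigma/(100\sqrt n)$. On this event,
$$\|\tilde A-A\|_F=O(n^4u)\|A\|_F\le\|A\|_F,\qquad \sigma_{\min}(\tilde A)\ge(C_2n^{5/2}/100-2)\,u\|A\|_F .$$
For large $C_2$, the condition number of $\tilde A$ is therefore at most $\bar\kappa$. By Theorem 2 and Markov's inequality, with conditional probability at least $0.99$ the output has $\operatorname{res}\le Cnu$ and $\operatorname{err}\le1/2$ for the perturbed system. Now apply (1) to $\tilde A$. ∎

## 6. Unmodified ARK: proof of Theorem 3

Both parameter choices of [1] give $\theta\ge1/(2\sqrt n\,\kappa)$. The hypothesis thus makes $nu/\theta$ and $u/\theta^{3/2}$ at most $3c_0$.

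Let $y_k,v_k$ be the stored vectors. Let $x_k^\circ=\alpha v_k+(1-\alpha)y_k$ be their exact combination, and let $x_k$ be its computed value. Define
$$N_k^2=\mathbb E\bigl(\|y_k-x_*\|^2+\mu\|v_k-x_*\|_{M^{-1}}^2\bigr),\qquad P_k=[\![x_k^\circ-y_k]\!],\qquad B_k=X+\|y_k\|+\|v_k\| .$$
We have $x_k^\circ-y_k=\alpha(v_k-y_k)$ and
$$\alpha^2(1+1/\mu)=\frac{\theta^2+1/\nu}{(1+\theta)^2}\le1 .$$
Cauchy–Schwarz and $M\preceq I$ therefore give $P_k\le N_k$. It follows that
$$[\![x_k^\circ-x_*]\!]\le2N_k,\qquad [\![B_k]\!]\le3X+2N_k+2P_k/\theta.\tag{16}$$

**Local errors.** We have $\|x_k-x_k^\circ\|\le CuB_k$. By (4), the computed multiplier $\hat t$ satisfies
$$\hat ta_i=\bigl(q^T(x_k^\circ-x_*)+\eta\bigr)q,\qquad |\eta|\le Cnu(X+\|x_k^\circ\|)+CuB_k .$$
Compared with an exact step from $(y_k,v_k)$, the error in $y_{k+1}$ is at most $C(|\eta|+uB_k)$. For the other vector,
$$v_{k+1}=(1-\theta)v_k+\theta x_k^\circ-\gamma\hat ta_i+\delta,\qquad \|\delta\|\le Cu(B_k+\gamma\|\hat ta_i\|).$$
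This identity also shows that $\gamma\|\hat ta_i\|\le B_k+B_{k+1}+\|\delta\|$. Hence $\|\delta\|\le Cu(B_k+B_{k+1})$.

The error in $v_{k+1}$ is $-\gamma\eta q+\delta$. Although $\gamma$ can be large, the first term points along the sampled row, so
$$\sqrt\mu\,\|\gamma\eta q\|_{M^{-1}}\le\gamma\sqrt{\mu\nu}\,|\eta|=|\eta| .$$
This is where we gain a factor of $\gamma$ over the analysis in [1]. For the second term, $\sqrt\mu\|\delta\|_{M^{-1}}\le\|\delta\|$.

By (16), the root mean square of the whole local error, in the norm $\Phi_I^{1/2}$, is at most
$$\epsilon_k:=Cnu(X+N_k+N_{k+1})+\frac{Cu}\theta(P_k+P_{k+1}).$$

**The recursion.** Lemma 8 with $G=I$ and $\nu_0=\nu$ gives
$$N_{k+1}\le\sqrt{(1-\theta)(N_k^2-P_k^2)}+\epsilon_k .$$
Apply (12), and use the smallness of $nu/\theta$ and $u/\theta^{3/2}$:
$$N_{k+1}^2\le\Bigl(1-\frac\theta2\Bigr)(N_k^2-P_k^2)+\frac\theta{16}(N_k^2+N_{k+1}^2)+\frac14(P_k^2+P_{k+1}^2)+\frac{Cn^2u^2X^2}\theta .$$
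Set $\Psi_k=(1-\theta/16)N_k^2-P_k^2/4$, so that $N_k^2/2\le\Psi_k\le N_k^2$. Since $1-\theta/2\ge1/2$, the last inequality implies
$$\Psi_{k+1}\le(1-3\theta/8)\Psi_k+Cn^2u^2X^2/\theta .$$
As $\Psi_0\le2X^2$, we obtain $N_k\le2\exp(-3\theta k/16)X+CnuX/\theta$. Finally, (16) gives
$$[\![x_k-x_*]\!]\le2N_k+Cu[\![B_k]\!]\le3N_k+CuX .$$
The theorem follows from $\theta\ge1/(2\sqrt n\,\kappa)$. ∎

## 7. Lower bounds: proof of Theorem 4

For a floating-point number $z$ and a real number $t$, rounding to nearest satisfies
$$|\operatorname{fl}(z+t)-z|\le2|t|,\qquad\text{and}\qquad \operatorname{fl}(z+t)=z\ \text{ if }|t|<u|z|/2.\tag{17}$$
The first holds because $z$ is a candidate for the rounded value. The second holds because the neighbors of $z$ are at distance at least $u|z|$.

Consider RK with right-hand side $(r_1,r_2)$ at the iterate $(y,z)$. Multiplications by $0$, $1$ and $\varepsilon$ are exact. Row 1 sets $y\leftarrow\operatorname{fl}(y+\operatorname{fl}(r_1-y))$ and leaves $z$ unchanged. Row 2 computes
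$$t=\bigl(r_2-\operatorname{fl}(y+\varepsilon z)\bigr)(1+\vartheta),\qquad y\leftarrow\operatorname{fl}(y+t),\qquad z\leftarrow\operatorname{fl}(z+\varepsilon t).$$
Here $|\vartheta|\le0.01$ accounts for the subtraction and for the division by $\operatorname{fl}(1+\varepsilon^2)$. Note also that $\kappa^2u/360\le u/(40\varepsilon^2)$.

**Part (a).** Put $D=1-z$ and $\delta=\min\{1/4,\ u/(40\varepsilon^2)\}\ge25u$. We show that the conditions
$$D\ge\delta,\qquad |y|\le2\varepsilon D$$
are invariant. They hold at the start, and row 1 just sets $y=0$.

For row 2, the rounding error in $y+\varepsilon z$ is at most $u\varepsilon(1+3D)\le0.05\varepsilon D$. Hence $|t-(\varepsilon D-y)|\le0.1\varepsilon D$. So $|t|\le4\varepsilon D$, and the new $y$ has modulus at most $1.2\varepsilon D$. There are two cases.

- If $D\le2\delta$, then $z\ge1/2$ and $|\varepsilon t|\le8\varepsilon^2\delta\le u/5$. By (17), $D$ does not change.
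- If $D>2\delta$, then by (17) the new $D$ is at least $(1-8\varepsilon^2)D\ge0.9D>\delta$.

In both cases the invariant persists. Since $\operatorname{err}\ge D$, part (a) follows.

**Part (b).** We may assume $N\ge1$. Put $Z=10\varepsilon^2/u$, so that $Z\le1/(4N)$. We show that after $l\le N$ rounds the outer iterate $(\bar y,\bar z)$ satisfies
$$|\bar y|\le2\varepsilon,\qquad |\bar z|\le2lZ\le1/2 .$$
Assume this at the start of a round. The computed residual has $r_1=-\bar y$ and $|r_2-(\varepsilon(1-\bar z)-\bar y)|\le7u\varepsilon$.

We claim that the inner iterates satisfy
$$|\bar y+y|\le2\varepsilon,\qquad |z|\le Z .$$
This holds at $(0,0)$, and it implies $|y|\le4\varepsilon$. After row 1 we have $|\bar y+y|\le5u\varepsilon$.

For row 2, the rounding errors in $r_2$ and in $y+\varepsilon z$ total at most $12u\varepsilon$. The quantity $t_0=\varepsilon(1-\bar z-z)-(\bar y+y)$ has modulus at most $3.75\varepsilon$. Thus $|t-t_0|\le0.05\varepsilon$ and $|t|<4\varepsilon$. The new $y$ then satisfies $|\bar y+y|\le1.8\varepsilon+4u\varepsilon\le2\varepsilon$.

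If $|z|\ge8\varepsilon^2/u$, then $z$ does not change, by (17). Otherwise the new $z$ has modulus at most $8\varepsilon^2/u+8\varepsilon^2\le Z$. This proves the claim.

At the end of the round, $|\operatorname{fl}(\bar y+y)|\le2\varepsilon$ because $2\varepsilon$ is representable. By (17), $\bar z$ changes by at most $2Z$. This completes the induction, and $\operatorname{err}\ge1-|\bar z|\ge1/2$. ∎

## References

1. M. Dereziński, E. N. Epperly, D. Needell, A. Xue. Numerical instabilities in the Kaczmarz method and stabilization by iterative refinement. arXiv:2605.17185, 2026.
2. T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15, 2009.
3. R. M. Gower, F. Hanzely, P. Richtárik, S. U. Stich. Accelerated stochastic matrix inversion: general theory and speeding up BFGS rules for faster second-order optimization. *NeurIPS*, 2018.
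4. W. Kahan. Further remarks on reducing truncation errors. *Comm. ACM* 8, 1965.
5. P. Zamirai, J. Zhang, C. R. Aberger, C. De Sa. Revisiting BFloat16 training. arXiv:2010.06192, 2020.
6. D. Needell. Randomized Kaczmarz solver for noisy linear systems. *BIT* 50, 2010.
7. I. Evron, E. Moroshko, R. Ward, N. Srebro, D. Soudry. How catastrophic can catastrophic forgetting be in linear regression? *COLT*, 2022.
8. M. Dereziński, X. Dong. Last-iterate convergence of randomized Kaczmarz and SGD with greedy step size. arXiv:2604.09909, 2026. See also their sequel, arXiv:2606.29593.
9. G. L. G. Sleijpen, H. A. van der Vorst. Reliable updated residuals in hybrid Bi-CG methods. *Computing* 56, 1996.
10. A. Greenbaum. Estimating the attainable accuracy of recursively computed residual methods. *SIAM J. Matrix Anal. Appl.* 18, 1997.
11. M. Jankowski, H. Woźniakowski. Iterative refinement implies numerical stability. *BIT* 17, 1977.
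12. N. J. Higham. *Accuracy and Stability of Numerical Algorithms*, 2nd ed. SIAM, 2002.
13. A. Sankar, D. A. Spielman, S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. *SIAM J. Matrix Anal. Appl.* 28, 2006.
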